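\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\bv}{\bar{v}}

\title{FPT Approximation Schemes for Max $k$-Weight SAT under Arbitrary Constraints: VC Dimension Draws the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\emph{Max $k$-Weight SAT} asks for an assignment with at most $k$ true variables that maximizes the weight of the satisfied clauses of a CNF formula. It has an FPT approximation scheme (FPT-AS) when the incidence graph is biclique-free or, more generally, has bounded VC dimension. Manurangsi~\cite{Man25} asked what happens under constraints other than cardinality. Matroid, fairness and connectivity constraints have been handled one at a time, on restricted classes of formulas.

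We settle the existence of an FPT-AS for all constraints at once. On formulas of VC dimension $d$, every constraint admits a deterministic $(1-\eps)$-approximation in time $2^{\tilde O(dk^2/\eps)}\cdot|\Phi|^{O(1)}$, given an oracle that finds a feasible solution with one variable from each of some given lists. Both assumptions are necessary. A constraint admits an FPT-AS if and only if this list problem is FPT. On every hereditary class of unbounded VC dimension, no algorithm with FPT many oracle calls achieves ratio $\omega(\log k/k)$, and this holds unconditionally. The algorithm rests on a structure theorem: the good $k$-tuples of variables can be covered by a few product sets that contain only nearly good tuples.
\end{abstract}

\section{Introduction}

An instance of \emph{Max $k$-Weight SAT} consists of an integer $k$ and a CNF formula $\Phi=(\cV,\cC,w)$ whose clauses have positive integer weights. For $Y\subseteq\cV$, let $\val_\Phi(Y)$ be the weight of the clauses that are satisfied when exactly the variables of $Y$ are true. The task is to maximize $\val_\Phi(Y)$ subject to $|Y|\le k$. Formulas without negative literals give \emph{Max $k$-Coverage}.

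The best ratio achievable in polynomial time is $1-1/e$, unless $\mathrm{P}=\mathrm{NP}$~\cite{Feige98,Sviridenko01}. Much work has therefore gone into \emph{FPT approximation schemes (FPT-AS)}, which achieve ratio $1-\eps$ in time $f(k,\eps)\cdot|\Phi|^{O(1)}$. For general formulas such a scheme was ruled out under Gap-ETH~\cite{CGKLL19,Man20}, although recent preprints report that this hypothesis is false~\cite{Cla26,Ope26}. The positive results restrict the incidence graph between variables and clauses. Jain et al.~\cite{JKPSSSU23} gave an FPT-AS for $K_{d,d}$-free incidence graphs. Manurangsi~\cite{Man25} made it faster and gave a polynomial approximate kernel.

The most general condition known to suffice is bounded \emph{VC dimension}. Say that a set $D$ of clauses is \emph{shattered} if for every $D'\subseteq D$ some variable occurs in all clauses of $D'$ and in no clause of $D\setminus D'$. The VC dimension of $\Phi$ is the largest size of a shattered set. It is less than $b+\lceil\log a\rceil$ for $K_{a,b}$-free formulas. It is also bounded for many dense instances, such as covering points by disks, boxes or halfspaces in fixed dimension, or covering vertices by balls in a minor-free graph~\cite{CEV07}. Badanidiyuru, Kleinberg and Lee~\cite{BKL12} gave an FPT-AS for Max $k$-Coverage in VC dimension $d$. Kundu et al.~\cite{KSSU26} improved its dependence on the parameters to $2^{\tilde O(dk/\eps)}$ and extended it to Max $k$-Weight SAT.

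In applications the chosen variables usually have to satisfy more than a size bound, and~\cite{Man25} closes by asking about other constraints. These have been treated separately. Sellier~\cite{Sellier23} handled matroid constraints under bounded frequency. Inamdar et al.~\cite{IJLSSU24} handled matroid and fairness constraints for biclique-free instances, and Kundu et al.~\cite{KSSU26} extended this to bounded semi-ladder index. Inamdar et al.~\cite{IJKLSZ26} handled connectivity for biclique-free instances. In bounded VC dimension, the scheme of Bhore, Chan and Manurangsi~\cite{BCM26} allows one set to be chosen from each of $k$ given families. This leaves a basic question: \emph{which constraints admit an FPT-AS, and on which formulas?}

\subsection{Our Contributions}

We answer both parts of this question. A \emph{constraint} is an arbitrary family $\cF$ of subsets of $\cV$. We call $Y$ \emph{feasible} if $Y\in\cF$ and $|Y|\le k$. The \emph{colorful problem} for $\cF$ is the following: given pairwise disjoint lists $L_1,\dots,L_j\subseteq\cV$ with $0\le j\le k$, find a member of $\cF$ that consists of exactly one variable from each list, or report that there is none. This problem does not involve the formula. A \emph{colorful oracle} solves it in one step.

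For $d,k\in\N$ and $\eps\in(0,1/2)$, put
\[
\kappa:=\left\lceil \frac{dk^2}{\eps}\log\frac{k}{\eps}\right\rceil .
\]

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $d,k,\eps$, a formula $\Phi$ of VC dimension at most $d$, and a colorful oracle for an arbitrary constraint, runs in time $\kappa^{O(\kappa)}\cdot|\Phi|^{O(1)}$ and outputs a $(1-\eps)$-approximate feasible solution whenever a feasible solution exists.

More generally, given $r$ such formulas $\Phi_1,\dots,\Phi_r$ on the same variables and targets $t_1,\dots,t_r$, it either finds a feasible $Y$ with $\val_{\Phi_i}(Y)\ge(1-\eps)t_i$ for all $i$, or correctly reports that no feasible $Y$ reaches all the targets. This takes $(r\kappa)^{O(r\kappa)}$ times polynomial time.
\end{theorem}

The second statement covers fairness constraints. The first gives an exact characterization for any type of constraint that is specified as part of the input.

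\begin{corollary}\label{cor:iff}
Fix $d\ge1$ and a type of constraint. The constrained problem has an FPT-AS on formulas of VC dimension at most $d$ if and only if its colorful problem is FPT in the number of lists.
\end{corollary}

For example, bounded VC dimension gives an FPT-AS under each of the following constraints, with or without fairness.
\begin{itemize}
\item $Y$ is connected in a given graph, or forms a path of bounded total length, or can be joined by a Steiner tree of bounded cost. The colorful problems are solved by dynamic programming over subsets of the lists~\cite{DW71,AYZ95}. The graph is arbitrary and need not be related to $\Phi$.
\item $Y$ is independent in a matroid and fits a budget. The colorful problem is weighted matroid intersection.
\item $Y$ is independent in $p$ matroids represented over a common finite field, where $p$ is an additional parameter. Here one can use the randomized algorithm of Marx~\cite{Marx09}.
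\item $Y$ satisfies a given first-order formula, whose length is an additional parameter, in a graph from an effectively nowhere dense class~\cite{GKS17}.
\end{itemize}
The theorem also extends to concave coverage objectives such as proportional approval voting (Appendix~\ref{sec:concave}).

Our second result shows that the bound on the VC dimension cannot be dropped. It needs no complexity assumption.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $d\ge1$ and $\rho\in(0,1]$ satisfy $\rho k>100\ln k$. There is a $K_{2,d}$-free formula with no negative literals, $(4k)^d$ variables and VC dimension at most $d$ such that the following holds. Any randomized algorithm that, for every downward-closed constraint, finds a $\rho$-approximate feasible solution with probability at least $2/3$ makes at least
\[
\frac{1}{2\,k!}\left(\frac{\rho k}{100\ln k}\right)^{\rho kd/8}-1
\]
calls to the colorful oracle in the worst case.
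\end{theorem}

For constant $\rho$ and $d\ge32/\rho$, this is $k^{\Omega(dk)}$. So the exponent in Theorem~\ref{thm:main} has the right dependence on $d$, up to a logarithmic factor. Together the two theorems give a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\cH$ be a class of incidence graphs closed under deleting vertices.
\begin{itemize}
\item If $\cH$ has bounded VC dimension, then there is an FPT-AS with a colorful oracle for all formulas with incidence graph in $\cH$ and all constraints.
\item Otherwise, for any $\rho(k)=\omega(\log k/k)$, no randomized algorithm achieves ratio $\rho(k)$ on these instances with $f(k)\cdot|\Phi|^{O(1)}$ oracle calls, whatever its running time.
\end{itemize}
\end{corollary}

The ratio in the second case is nearly the trivial one. For Max $k$-Coverage, ratio $1/k$ is always achievable by guessing the heaviest set of an optimal solution.

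\paragraph{Technical Overview.}
Approximate kernels for this problem discard variables and show that the discarded members of an optimal solution can be exchanged for others. Under an arbitrary constraint no exchange is available, since there may be just one good feasible solution. We instead describe \emph{all} good solutions in a form that the oracle can search. A \emph{box} is a product $L_1\times\dots\times L_k$ of sets of variables. Theorem~\ref{thm:boxes} constructs a small family of boxes such that every tuple of value at least $t$ lies in some box, and every tuple in a box has value at least $(1-\eps)t$. The family does not depend on the constraint.

The construction has three steps. Step I branches on a few variables and leaves a coverage function, in which each variable is a set of clauses. Step II reweights the clauses so that each set has only logarithmically many elements, while the coverage of every $k$-tuple is approximately preserved.

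Step III is the main one. Fix a good tuple of sets $S_1,\dots,S_k$, and let $P_i$ be the part of $S_i$ that the earlier sets miss. We want the first $i-1$ lists to contain no set that takes much of $P_i$. There may be very many such sets, but by the $\eps$-net theorem a few elements of $P_i$ hit all of them. We cannot afford to guess these elements. After Step II, however, we can guess their hash values, and we ban those values from the earlier lists. We then score every candidate for position $i$ by its \emph{worst} marginal gain against the earlier lists, and keep only the candidates with a high score. The scores certify every tuple in the box, and the nets ensure that $S_i$ itself scores well.

For the lower bound, we hide one good solution among all the poor ones. A coupling argument shows that a box with no poor tuple is tiny, so an oracle call is unlikely to reveal the hidden solution.

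\paragraph{On Earlier Techniques.}
Step I is a variant of the treatments of negative literals in~\cite{Man25,IJLSSU24,KSSU26}, adapted so that the guarantee holds for every tuple. Small samples were used for coverage in bounded VC dimension in~\cite{BKL12,BCM26}, and the rounding in Step II is Raghavan's~\cite{Rag88}. Step III is in the spirit of color coding~\cite{AYZ95} and random separation~\cite{CCC06}. The closest earlier result we know is the scheme for connected coverage on biclique-free instances in~\cite{IJKLSZ26}. The coupling in Section~\ref{sec:lower} follows the coordinate-by-coordinate method of Marton~\cite{Mar86}. For the cardinality constraint alone, the algorithms of~\cite{Man25,KSSU26} are faster than ours.

\section{Preliminaries}

Logarithms are to base $2$ unless written $\ln$. Weights are given in binary, and $|\Phi|\ge4$ is the length of the encoding of $\Phi$. A tuple $\bv=(v_1,\dots,v_k)\in\cV^k$ may contain repetitions, and $\val_\Phi(\bv):=\val_\Phi(\{v_1,\dots,v_k\})$.

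A \emph{set system} is a family $(S_v)_{v\in\cV}$ of subsets of a finite universe $U$. We write $n=|\cV|$, $m=|U|$ and $S_{\bv}=S_{v_1}\cup\dots\cup S_{v_k}$. For weights $w$ on $U$, the \emph{coverage function} is $\bv\mapsto w(S_{\bv})$. The VC dimension is the largest size of a set $D\subseteq U$ all of whose subsets have the form $S_v\cap D$. Deleting sets or elements does not increase it, and adding the empty set increases it by at most one.

For $f:\cV^k\to\mathbb{R}$, a \emph{$(t,\eps)$-cover} of $f$ is a family $\mathcal{B}$ of boxes such that
\[
\{\bv : f(\bv)\ge t\}\ \subseteq\ \bigcup_{B\in\mathcal{B}}B\ \subseteq\ \{\bv: f(\bv)\ge(1-\eps)t\}.
\]
We call the first inclusion \emph{completeness} and the second \emph{soundness}.

We use three classical facts.

\begin{lemma}\label{lem:vc}
There is an absolute constant $c_0$ such that the following hold for every set system of VC dimension at most $d$, where $d\ge1$, every probability measure $\mu$ on $U$, and every $\eta\in(0,1)$.
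\begin{enumerate}[(a)]
\item \emph{\cite{Sauer72,Shelah72}} For $D\subseteq U$, there are at most $(|D|+1)^d$ distinct sets $S_v\cap D$.
\item \emph{\cite{HW87,BEHW89}} Some $Z\subseteq U$ of size at most $c_0(d/\eta)\log(2/\eta)$ meets every $S_v$ with $\mu(S_v)>\eta$.
\item \emph{\cite{Haussler95}} A subfamily in which any two sets have a symmetric difference of measure more than $\eta$ has at most $e(d+1)(2e/\eta)^d$ members.
\end{enumerate}
\end{lemma}

We also need the simplest form of perfect hashing~\cite{FKS84}.

\begin{lemma}\label{lem:hash}
For any set of at most $s$ integers in $[m]$, there is a prime $p=O(s^2\log(2m))$ modulo which they are distinct.
\end{lemma}

\begin{proof}
The product of their positive pairwise differences is at most $m^{s^2}$, while the product of the primes up to $P$ is $2^{\Omega(P)}$. So some prime of the stated size divides none of the differences.
\end{proof}

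Finally, for any constant $c$ and all $L\ge2$ and $\kappa\ge1$,
\begin{equation}\label{eq:log}
L^{c\kappa}\le \kappa^{2c\kappa}+2^{c\sqrt{L}\log L}\le\kappa^{2c\kappa}+O(2^L),
\end{equation}
as one sees by comparing $L$ with $\kappa^2$.

\section{Box Covers for Max $k$-Weight SAT}

This section proves the following structure theorem and derives Theorem~\ref{thm:main} from it. Throughout, $d,k\ge1$ and $\eps\in(0,1/2)$, and $\eps$ and all thresholds are rational.

\begin{theorem}\label{thm:boxes}
Given a formula $\Phi$ of VC dimension at most $d$ and a threshold $t\ge0$, one can compute a $(t,\eps)$-cover of $\val_\Phi$ with $(\kappa\log|\Phi|)^{O(\kappa)}$ boxes in deterministic time $\kappa^{O(\kappa)}\cdot|\Phi|^{O(1)}$.
\end{theorem}

\subsection{Step I: Removing Negative Literals}

\begin{lemma}\label{lem:neg}
Computing a $(t,\eps)$-cover of $\val_\Phi$ reduces to computing $(k/\eps)^{O(k)}$ covers, with the same $\eps$ and positive thresholds, of coverage functions of VC dimension at most $d+1$ on subsets of $\cC$. If each of these has at most $b$ boxes, where $b\ge1$, then the resulting cover has at most $(k/\eps)^{O(k)}\cdot b$ boxes.
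\end{lemma}

\begin{proof}
For $F\subseteq\cV$, split the clauses into three classes.
\begin{itemize}
\item $\cC_1$ consists of the clauses containing the positive literal of a variable in $F$.
\item $\cC_2$ consists of the other clauses that contain $\neg v$ for some $v\notin F$. For each $C\in\cC_2$, fix one such variable and call it the \emph{witness} of $C$.
\item $\cC_3$ consists of the remaining clauses.
\end{itemize}
Call $v\notin F$ \emph{heavy for $F$} if the clauses with witness $v$ have weight more than $(\eps/k)\,w(\cC_2)$. There are fewer than $k/\eps$ heavy variables. Build a search tree with root $F=\emptyset$, in which a node $F$ with $|F|<k$ has a child $F\cup\{v\}$ for each $v$ that is heavy for $F$. It has $(k/\eps)^{O(k)}$ nodes.

At a node $F$, let $S_v$ be the set of clauses in $\cC_3$ that contain the positive literal $v$. If $v\in F$, then $S_v=\emptyset$. If $v\notin F$, then $S_v$ consists of all clauses of $\cC_3$ in which $v$ occurs. So this set system has VC dimension at most $d+1$. Let $t_F=t-w(\cC_1)-w(\cC_2)$. Take a $(t_F,\eps)$-cover of its coverage function, using the single box $\cV^k$ if $t_F\le0$. For each box of this cover and each injection $\iota:F\to[k]$, output the box obtained by intersecting list $\iota(v)$ with $\{v\}$ for all $v\in F$ and removing the heavy variables from all lists.

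For soundness, consider a tuple in an output box. It contains $F$, so it satisfies $\cC_1$. It can falsify a clause of $\cC_2$ only if it contains the witness of that clause, and it contains no heavy variable. Hence its value is at least
\[
w(\cC_1)+(1-\eps)w(\cC_2)+(1-\eps)\max\{t_F,0\}\ \ge\ (1-\eps)t .
\]

For completeness, let $\val_\Phi(\bv)\ge t$. Start at the root and repeatedly add a heavy variable of $\bv$. This ends at a node $F$ contained in $\bv$ such that no variable of $\bv$ is heavy for $F$. All negative literals in $\cC_3$ are then false, so $w(S_{\bv})\ge t_F$. Thus $\bv$ lies in a box of the cover at $F$. It remains in that box when $\iota$ sends each $v\in F$ to a position of $v$ in $\bv$.
\end{proof}

\subsection{Step II: Reducing the Set Sizes}

We next shrink all sets simultaneously. The universe as a whole may stay large.

\begin{lemma}\label{lem:sparse}
Suppose a weighted set system has VC dimension at most $d$, and $w(S_v)\le t$ for all $v$, where $t>0$. In $(k/\eps)^{O(dk)}$ times polynomial time, one can compute a positive integer $X=(\kappa\log(2n))^{O(1)}$ and weights $z:U\to\mathbb{Z}_{\ge0}$ such that $z(S_v)\le2X$ for all $v$, and
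\[
\left|z(S_{\bv})-\frac{X}{t}\,w(S_{\bv})\right|\le\eps X\qquad\text{for all }\bv\in\cV^k .
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps/(3k^2)$. For each $v$, greedily choose a maximal set $\cN_v\subseteq\cV$ such that $w(S_v\cap(S_a\triangle S_b))>\eta t$ for all distinct $a,b\in\cN_v$. Since $w(S_v)\le t$, Lemma~\ref{lem:vc}(c) applied within $S_v$ gives $|\cN_v|\le(k/\eps)^{O(d)}$. By maximality, every $a\in\cV$ has a representative $\pi_v(a)\in\cN_v$ such that
\[
E_{v,a}:=S_v\cap\bigl(S_a\triangle S_{\pi_v(a)}\bigr)
\]
has weight at most $\eta t$. The \emph{test sets} are all the sets $E_{v,a}$, and all the sets $S_v\setminus\bigcup_{a\in J}S_a$ with $J\subseteq\cN_v$ and $|J|<k$. Their number $q$ is at most $n^2(k/\eps)^{O(dk)}$.

Put $X=3\lceil\eta^{-2}\rceil\lceil\log(4q)\rceil$ and $x=(X/t)w$. Every test set $Q$ has $x(Q)\le X$. Round each $x(u)$ independently to an adjacent integer $z(u)$ with mean $x(u)$. By the Chernoff bound, the inequality
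\begin{equation}\label{eq:test}
|z(Q)-x(Q)|\le\eta X
\end{equation}
fails for a given $Q$ with probability at most $2e^{-\eta^2X/3}\le1/(2q)$. So the expected number of failures is at most $1/2$. Given some of the roundings, the conditional probability of each failure concerns a sum of independent Bernoulli variables, and can be computed exactly by dynamic programming. Fixing the roundings one at a time, without increasing the conditional expectation, gives a $z$ that satisfies~\eqref{eq:test} for every test set. Taking $J=\emptyset$ shows that $z(S_v)\le2X$.

Now fix $\bv$, and define
\[
P_i=S_{v_i}\setminus\bigcup_{j<i}S_{v_j},\qquad P_i'=S_{v_i}\setminus\bigcup_{j<i}S_{\pi_{v_i}(v_j)} .
\]
The set $P_i'$ is a test set. Moreover, $P_i\triangle P_i'$ is contained in the union of the sets $E_{v_i,v_j}$ with $j<i$. Each of these has $x$-weight at most $\eta X$, and hence $z$-weight at most $2\eta X$. Therefore
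\[
|z(P_i)-x(P_i)|\le 2(k-1)\eta X+\eta X+(k-1)\eta X\le3k\eta X .
\]
The sets $P_i$ partition $S_{\bv}$, so summing over $i$ finishes the proof.
\end{proof}

\subsection{Step III: Separating and Scoring}

\begin{lemma}\label{lem:separate}
Suppose a set system has VC dimension at most $d$ and positive integer weights $z$, and $z(S_v)\le\ell$ for all $v$, where $\ell\ge2$ is an integer. For any $T>0$, its coverage function has a $(T,\eps)$-cover with $(k\ell\log(2m))^{O(\kappa)}$ boxes. It can be computed in $(k\ell\log(2m))^{O(\kappa)}$ times polynomial time.
\end{lemma}

\begin{proof}
Identify $U$ with $[m]$. Let $P=O((k\ell)^2\log(2m))$ be the bound of Lemma~\ref{lem:hash} for $k\ell$ integers. The algorithm tries all choices of
\begin{itemize}
\item a prime $p\le P$;
\item a labeling of at most $2c_0\kappa$ residues modulo $p$ by labels from $[k]$;
\item integers $t_1,\dots,t_k\in\{0,\dots,\ell\}$ with $t_1+\dots+t_k\ge(1-\eps)T$.
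\end{itemize}
An element of $U$ inherits the label of its residue, if that residue has one. For each choice, let
\[
A_j=\{v\in\cV : S_v\text{ contains no element with a label greater than }j\}.
\]
If some $A_j$ is empty, skip this choice. Otherwise define
\[
\gain_i(v)=\min_{a_1\in A_1,\,\dots,\,a_{i-1}\in A_{i-1}} z\Bigl(S_v\setminus\bigcup_{j<i}S_{a_j}\Bigr),
\]
and output the box with lists $L_i=\{v\in A_i:\gain_i(v)\ge t_i\}$.

The number of choices is as claimed. To compute $\gain_i(v)$, only the intersections $S_{a_j}\cap S_v$ matter. Since $|S_v|\le\ell$, Lemma~\ref{lem:vc}(a) leaves at most $(\ell+1)^d$ of them for each $j$. We try all of the at most $(\ell+1)^{dk}$ combinations.

\paragraph{Soundness.}
If $(a_1,\dots,a_k)$ lies in an output box, then $a_j\in A_j$ for all $j$. Hence
\[
z(S_{a_1}\cup\dots\cup S_{a_k})=\sum_i z\Bigl(S_{a_i}\setminus\bigcup_{j<i}S_{a_j}\Bigr)\ge\sum_i\gain_i(a_i)\ge\sum_it_i\ge(1-\eps)T .
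\]

\paragraph{Completeness.}
Suppose that $W:=z(S_{\bv})\ge T$. Let $P_i=S_{v_i}\setminus\bigcup_{j<i}S_{v_j}$ and $\delta=\eps W/k^2$. For each $i$, we choose $Z_i\subseteq P_i$ such that
\begin{equation}\label{eq:net}
S_a\cap Z_i=\emptyset\quad\Longrightarrow\quad z(S_a\cap P_i)\le\delta\qquad\text{for all }a\in\cV .
\end{equation}
If $z(P_i)\le\delta$, take $Z_i=\emptyset$. Otherwise, apply Lemma~\ref{lem:vc}(b) within $P_i$, with the measure proportional to $z$ and with $\eta=\delta/z(P_i)$. Since $\sum_iz(P_i)=W$,
\[
\sum_i|Z_i|\le c_0\,d\,\frac{W}{\delta}\log\frac{2W}{\delta}=c_0\,\frac{dk^2}{\eps}\log\frac{2k^2}{\eps}\le2c_0\kappa .
\]

The set $S_{\bv}$ has at most $k\ell$ elements, so they are distinct modulo some prime $p\le P$. For each $i$, give the residues of the elements of $Z_i$ the label $i$. This is well defined because the sets $Z_i$ are disjoint subsets of $S_{\bv}$.

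We claim that $v_j\in A_j$. Indeed, an element of $S_{v_j}$ with label $i$ shares its residue with an element of $Z_i$, and so is equal to it. It therefore lies in $P_i$, which forces $i\le j$.

Next, if $a\in A_j$ and $j<i$, then $S_a$ avoids $Z_i$. By~\eqref{eq:net}, it takes at most $\delta$ of the weight of $P_i$. Thus $\gain_i(v_i)\ge z(P_i)-k\delta$. Choose $t_i=\gain_i(v_i)$. Then
\[
\sum_it_i\ge W-k^2\delta=(1-\eps)W\ge(1-\eps)T .
\]
So the algorithm tries this choice, and the resulting box contains $\bv$.
\end{proof}

\subsection{Putting Things Together: Proofs of Theorems~\ref{thm:boxes} and~\ref{thm:main}}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
By Lemma~\ref{lem:neg}, it suffices to cover a coverage function of VC dimension at most $d+1$ at a threshold $t>0$. Let $\cV^+=\{v:w(S_v)\ge t\}$. For each $i\in[k]$, output the box whose $i$-th list is $\cV^+$ and whose other lists are $\cV$. These boxes are sound, and they contain every tuple that meets $\cV^+$.

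Now delete the variables of $\cV^+$, and put $\eps'=\eps/3$. Apply Lemma~\ref{lem:sparse} with accuracy $\eps'$, and delete the elements with $z(u)=0$. Then apply Lemma~\ref{lem:separate} with accuracy $\eps'$, $\ell=2X$ and $T=(1-\eps')X$, and output its boxes.

If $w(S_{\bv})\ge t$ for a remaining tuple $\bv$, then $z(S_{\bv})\ge T$, so $\bv$ lies in a box. Conversely, if $\bv$ lies in one of these boxes, then
\[
\frac Xt\,w(S_{\bv})\ge z(S_{\bv})-\eps'X\ge(1-\eps')^2X-\eps'X\ge(1-\eps)X .
\]
Replacing $d$ by $d+1$ and $\eps$ by $\eps'$ changes $\kappa$ by at most a constant factor, and $\ell=(\kappa\log|\Phi|)^{O(1)}$. This gives the bound on the number of boxes. The bound on the running time follows from~\eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the second statement. We try every solution size $j\le k$. Size $0$ takes one oracle call. For $j\ge1$, use Theorem~\ref{thm:boxes} to compute a $(t_i,\eps)$-cover of $\val_{\Phi_i}$ on $\cV^j$ for each $i\in[r]$. Form all intersections of one box from each cover. These are again boxes.

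To make the lists disjoint, identify $\cV$ with $[n]$. For every intersection $L_1\times\dots\times L_j$, every prime $p=O(k^2\log(2n))$, and all distinct residues $b_1,\dots,b_j$, call the oracle on the lists $\{v\in L_h:v\equiv b_h\pmod p\}$ for $h\in[j]$.

By soundness, any solution returned has value at least $(1-\eps)t_i$ in every $\Phi_i$. Conversely, suppose that a feasible $Y$ of size $j$ reaches all the targets, and order it arbitrarily. By completeness, it lies in one of the intersections. By Lemma~\ref{lem:hash}, it is a valid answer to one of the calls, so that call returns a solution. The running time follows from~\eqref{eq:log}, with $r\kappa$ in place of $\kappa$.

For the first statement, take $r=1$. Target $0$ tests feasibility. By binary search, find an integer $t\in[0,w(\cC)]$ such that the procedure returns a solution for $t$, and either $t=w(\cC)$ or it returns none for $t+1$. Then $t$ is at least the optimum, and the solution found for $t$ has value at least $(1-\eps)t$.
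\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
One direction is Theorem~\ref{thm:main}. For the other, given disjoint lists $L_1,\dots,L_j$, take the $j$ clauses $\bigvee_{v\in L_i}v$ with unit weights. This formula has VC dimension at most $1$. A set of at most $j$ variables satisfies all its clauses exactly when it consists of one variable from each list. So the scheme, run with budget $j$ and $\eps=1/(j+3)$, solves the colorful problem.
\end{proof}

\section{Lower Bound for Unbounded VC Dimension}\label{sec:lower}

Fix $k,d,\rho$ as in Theorem~\ref{thm:lower}, and let $q=4k$. The formula $\Phi_{k,d}$ has variable set $\cV=[q]^d$. For each $(h,a)\in[d]\times[q]$, it has a unit-weight clause $\bigvee_{x:\,x_h=a}x$. Every variable occurs in $d$ clauses, and two distinct variables share fewer than $d$. So the formula is $K_{2,d}$-free and has VC dimension at most $d$.

Call a set of variables \emph{poor} if its value is less than $\rho kd/2$. A \emph{transversal} of disjoint lists consists of one variable from each. Put
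\[
\beta:=\left(\frac{\rho k}{100\ln k}\right)^{\rho kd/8}.
\]

\subsection{Boxes without Poor Tuples Are Small}

\begin{lemma}\label{lem:small}
If $j\le k$ and the disjoint nonempty lists $L_1,\dots,L_j$ have no poor transversal, then $\prod_i\bigl(|L_i|/q^d\bigr)\le1/\beta$.
\end{lemma}

\begin{proof}
Let $r=\lfloor\rho k/8\rfloor$ and $M=r/(2\ln k)$. Since $\rho k\ge8$, we have $r\ge\rho k/16$, and so
\[
M/e\ge\rho k/(100\ln k)>1 .
\]
For each $h\in[d]$, independently draw a sequence $T_h$ of $r$ independent uniform elements of $[q]$. Using the same sequences for all lists, we generate a uniform element $x^i\in L_i$ whose $h$-th coordinate usually appears in $T_h$.

Suppose that $x^i_1,\dots,x^i_{h-1}$ have been chosen. Let $\nu$ be the law of the $h$-th coordinate of a uniform element of $L_i$, conditioned on these values. Call $a\in[q]$ \emph{popular} if $\nu(a)>M/q$, and let $\theta$ be the total probability of the popular values. Choose $x^i_h$ as follows, using fresh coins.
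\begin{itemize}
\item With probability $\theta$, draw it from $\nu$ conditioned on being popular.
\item Otherwise, scan $T_h$, reject popular entries, and accept an unpopular entry $a$ with probability $q\nu(a)/M$. Take the first accepted entry. If there is none, draw from $\nu$ conditioned on being unpopular.
\end{itemize}
The sequence $T_h$ is independent of the earlier coordinates. Hence $x_h^i$ has conditional law $\nu$, and $x^i$ is uniform in $L_i$.

Each entry of $T_h$ is accepted with probability $(1-\theta)/M$. By treating the cases $\theta\ge1/2$ and $\theta<1/2$ separately, we see that $x^i_h$ is absent from $T_h$ with conditional probability at most
\[
2\theta+e^{-r/(2M)}=2\theta+1/k .
\]

To bound $\theta$, write the relative entropy of $\nu$ with respect to the uniform distribution as
\[
D(\nu)=\frac1q\sum_a\psi(q\nu(a)),\qquad\text{where }\psi(y)=y\ln y-y+1\ge0 .
\]
For $y>M$ we have $\psi(y)\ge y\ln(M/e)$. Thus $\theta\le D(\nu)/\ln(M/e)$. By the chain rule, the expectations of $D(\nu)$ over the $d$ coordinates sum to $\ln(q^d/|L_i|)$.

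Let $s=\sum_i\ln(q^d/|L_i|)$. The transversal $\{x^1,\dots,x^j\}$ satisfies at most $rd$ clauses $(h,a)$ with $a$ in $T_h$. It satisfies at most one more clause for each pair $(i,h)$ such that $x^i_h$ is absent from $T_h$. As it is never poor,
\[
\frac{\rho kd}{2}\le rd+d+\frac{2s}{\ln(M/e)}\le\frac{\rho kd}{4}+\frac{2s}{\ln(M/e)} .
\]
Hence $s\ge(\rho kd/8)\ln(M/e)\ge\ln\beta$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:dichotomy}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $y^1,\dots,y^k$ be independent uniform variables. Their value falls short of $kd$ by at most the number of triples $(i,i',h)$ with $i<i'$ and $y^i_h=y^{i'}_h$. The expectation of this number is $d\binom k2/q\le kd/8$. So their value is at least $kd/2$ with probability at least $3/4$. Condition on this event, and let $Y^*=\{y^1,\dots,y^k\}$.

Let $\cF$ consist of all poor sets and all subsets of $Y^*$. This family is downward closed. Every $\rho$-approximate feasible solution is a subset of $Y^*$ that is not poor. Whenever the lists have a poor transversal, the oracle returns the first one in a fixed order.

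Say that a call \emph{succeeds} if its lists have no poor transversal, but have a transversal contained in $Y^*$. There are at most $k!$ ways to match the lists to distinct indices in $[k]$. By Lemma~\ref{lem:small}, any fixed call therefore succeeds with probability at most $\frac43\,k!/\beta$.

Consider an algorithm that makes at most $Q$ calls, and fix its coins. Regard its output as one more call, with singleton lists. If the output is a $\rho$-approximation, this last call succeeds. Until a call succeeds, the oracle's answers do not depend on $Y^*$, so the algorithm follows a fixed sequence of at most $Q+1$ calls. Its probability of success is thus at most $\frac43(Q+1)\,k!/\beta$. Averaging over the coins and comparing with $2/3$ gives $Q\ge\beta/(2\,k!)-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The first part is Theorem~\ref{thm:main}. Suppose that $\cH$ has unbounded VC dimension. For any $k$ and $d$, some member of $\cH$ has a shattered set of $4kd$ clauses. Keep these clauses, and keep one variable for each neighborhood that occurs in $\Phi_{k,d}$. This shows that the incidence graph of $\Phi_{k,d}$ is in $\cH$.

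Suppose that an algorithm achieves ratio $\rho(k)=\omega(\log k/k)$ with $f(k)|\Phi|^c$ calls. Fix $k$ such that $\rho k\ge300\ln k$ and $\rho k\ge8(2c+1)\ln(4k)$. Then, with $n=(4k)^d$,
\[
\beta\ge e^{\rho kd/8}\ge n^{2c+1} .
\]
For large $d$ we have $|\Phi_{k,d}|\le n^2$. Letting $d\to\infty$ contradicts Theorem~\ref{thm:lower}.
\end{proof}

\section{Discussion and Open Questions}

Since the boxes do not depend on the constraint, the method also handles a secondary cost exactly. If the oracle returns a cheapest colorful solution, then the cheapest of its answers has value at least $(1-\eps)t$ and costs no more than any feasible solution of value at least $t$.

The results also apply to facility location utilities $\sum_c\max_{v\in Y}u(c,v)$ with nonnegative integers $u(c,v)$. Create an element $(c,\tau)$ for each positive value $\tau$ of $u(c,\cdot)$, weighted by the gap to the next smaller value (or to $0$), and let $S_v=\{(c,\tau):u(c,v)\ge\tau\}$. The utility is the coverage function of this system, whose VC dimension is at most the pseudo-dimension of the functions $u(\cdot,v)$.

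Our bounds do not match in $k$. For constant $d$ and $\eps$, with $d$ large enough, the parameter dependence of the number of oracle calls lies between $k^{\Omega(k)}$ and $2^{\tilde O(k^2)}$. We do not know the right exponent even for $K_{2,2}$-free formulas.

Theorem~\ref{thm:lower} concerns algorithms that access the constraint through the oracle. It gives no hardness for the cardinality constraint alone. In particular, it does not resolve the question in~\cite{Man25} of whether biclique-free Max $k$-Weight SAT has a single-exponential FPT-AS. Finally, we have characterized approximation schemes and not kernels. Is there a similar characterization of the constraints that admit polynomial approximate kernels?

\appendix

\section{Concave Coverage Objectives}\label{sec:concave}

Let $g:\{0,\dots,k\}\to\mathbb{Q}$ be nondecreasing and concave, with $g(0)=0$ and $g(1)=1$. For a weighted set system, define
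\[
G_w(\bv)=\sum_{u\in U}w(u)\,g\bigl(|\{i:u\in S_{v_i}\}|\bigr).
\]
This includes proportional approval voting, where $g(s)=1+1/2+\dots+1/s$. Such rules were studied on biclique-free instances in~\cite{GJSSU25}.

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:boxes} hold for $G_w$ on set systems of VC dimension at most $d$, with $k\kappa$ in place of $\kappa$.
\end{theorem}

\begin{proof}
Let $\Delta_s=g(s+1)-g(s)$ for $s<k$, and let $\Delta_k=0$. Then $1=\Delta_0\ge\dots\ge\Delta_k=0$. Let $P_{i,s}$ be the set of elements of $S_{v_i}$ that lie in $S_{v_j}$ for at most $s$ indices $j<i$. Then $G_w(\bv)$ is the sum of the marginal gains
\[
m_i=\sum_{s<k}(\Delta_s-\Delta_{s+1})\,w(P_{i,s}),
\]
and each $m_i$ is a convex combination of the numbers $w(P_{i,s})$. Also, $G_w(\bv)\ge w(S_{\bv})$. Step I is not needed. We adapt the other two steps.

In Lemma~\ref{lem:sparse}, replace the second kind of test set. For every $v$, every $s<k$ and every sequence of fewer than $k$ members of $\cN_v$, take the elements of $S_v$ that lie in at most $s$ of the corresponding sets. The bound on the number of test sets is unchanged. The same argument gives $|z(P_{i,s})-x(P_{i,s})|\le3k\eta X$ for all $i$ and $s$. Hence $|G_z(\bv)-G_x(\bv)|\le\eps X$.

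In Lemma~\ref{lem:separate}, replace the labeling by $k$ sets of residues $H_1,\dots,H_k$, each of size $O(\kappa)$. Let $A_j$ consist of the variables whose sets contain no element with residue in $H_j$. Let $\gain_i(v)$ be the least marginal gain of $v$ after any $a_1\in A_1,\dots,a_{i-1}\in A_{i-1}$. As before, it depends only on the intersections $S_{a_j}\cap S_v$. Let the thresholds $t_i$ range over the multiples of $\eps/(2k)$ in $[0,\ell]$. Soundness is unchanged.

For completeness, let $G_z(\bv)\ge T$, and put $\delta=\eps\, z(S_{\bv})/(2k^2)$. By Lemma~\ref{lem:vc}(b), there is a set $Z_j\subseteq S_{\bv}\setminus S_{v_j}$ of size $O(\kappa)$ that meets every set containing more than $\delta$ of the weight of $S_{\bv}\setminus S_{v_j}$. Choose $p$ as before, and let $H_j$ be the set of residues of $Z_j$. Then $v_j\in A_j$.

Take any $a_j\in A_j$ for $j<i$. Outside a part of weight at most $k\delta$, every element of $S_{v_i}$ that lies in some $S_{a_j}$ also lies in the corresponding $S_{v_j}$. Since the $\Delta_s$ are nonincreasing and at most $1$, we get $\gain_i(v_i)\ge m_i-k\delta$, where $m_i$ is now taken with weights $z$. Round these gains down to obtain the $t_i$. The total loss is at most $k^2\delta+\eps/2\le\eps\,G_z(\bv)$, because $G_z(\bv)\ge z(S_{\bv})\ge1$.

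The arguments of Section~\ref{sec:together} now apply. For the binary search, scale the objective by a common denominator of the values of $g$.
\end{proof}

\end{document}
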